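\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Mf}{{\sf M}}
\newcommand{\One}{{\mathbf 1}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Singularity for substitutions of constant length]{A short proof of singularity for substitutions of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

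\begin{abstract}
Berlinkov and Solomyak proved that a primitive aperiodic substitution of constant length $q$ has singular spectrum unless its matrix has an eigenvalue of modulus $\sqrt q$. We give a short proof of their theorem, in which the only fact quoted about substitutions is unique ergodicity. The eigenvalue is detected by a seminorm that measures the size of spectral densities near zero.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}\label{intro}

This note is about the restriction that a Lebesgue spectral component places on the matrix of a constant length substitution. Our aim is an elementary proof of the singularity criterion of Berlinkov and Solomyak \cite{BeSo}.

We begin by fixing notation; the standard reference is \cite{Queff}. Let $\A$ be an alphabet of $m\ge2$ letters. A {\em substitution of constant length} $q\ge 2$ assigns to each $b\in\A$ a word $\zeta(b)=\zeta(b)_0\ldots\zeta(b)_{q-1}$ over $\A$, and acts on words letter by letter. The entry $\Sf(a,b)$ of its {\em matrix} $\Sf$ counts the occurrences of $a$ in $\zeta(b)$, and $\zeta$ is {\em primitive} when some power of $\Sf$ is strictly positive. Let $X\subset\A^\Z$ consist of the sequences all of whose finite subwords occur in words of the form $\zeta^n(b)$, and let $T$ be the left shift on $X$. One calls $\zeta$ {\em aperiodic} when $X$ is infinite. If $\zeta$ is primitive, then $X$ carries exactly one $T$-invariant Borel probability measure $\mu$; see \cite{Michel} or \cite[Chapter 5]{Queff}.

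The discrete part of the spectrum of $(X,T,\mu)$ was determined by Dekking \cite{Dek}. Queff\'elec \cite{Queff} described the maximal spectral type in terms of finitely many measures that are mixing for the times-$q$ map, and Bartlett \cite{Bartlett} turned her theory into an algorithm. A Lebesgue component can occur, as the Rudin--Shapiro substitution shows. The following criterion excludes it using the matrix alone.

\begin{theorem}[Berlinkov and Solomyak {\cite[Theorem 1.1]{BeSo}}]\label{th-main}
Suppose that $\zeta$ is primitive, of constant length $q$, and that $|\theta|\ne\sqrt q$ for every eigenvalue $\theta$ of $\Sf$. Then $(X,T,\mu)$ has singular maximal spectral type.
\end{theorem}

The proof in \cite{BeSo}, also discussed in the survey \cite[Section 4]{BuSo-survey}, has three parts. Return words reduce the problem to substitutions of height one. Queff\'elec's theorem then shows that, in the non-singular case, Lebesgue measure is a sum of spectral measures of functions of one coordinate. Finally, the local dimension of these measures at zero is computed, using the finitely-additive measures of \cite{BuSo13} and a method from \cite{BuSo14}. We know of no other proof.

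We keep the plan of \cite{BeSo}, which is to produce a flat sum of spectra and examine it at zero, but we work throughout with the densities of the absolutely continuous parts. The first part then disappears, the second becomes a pigeonhole argument, and the third becomes the triangle inequality for a seminorm.

\begin{remark}
(1) Aperiodicity is assumed in \cite{BeSo}. We use neither this assumption nor recognizability. The local dimension formula of \cite{BeSo}, which has an interest of its own, is bypassed and is not reproved here.

(2) The identities in Lemma~\ref{lem-ren} are known, and we prove them for completeness. They are forms of Queff\'elec's matrix Riesz product recursion and of her formula for the action of the times-$q$ map on correlation measures \cite{Queff}. Passing to Radon--Nikodym densities in such a recursion is an idea of Baake, Frank, Grimm and Robinson \cite{BFGR}, developed by Baake, G\"ahler and Ma\~nibo \cite[Lemma 3.26]{BGM}. These authors study Lyapunov exponents along Lebesgue-typical orbits. For the scaling of diffraction near the origin by renormalization, see \cite{BG}.

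(3) Proposition~\ref{prop-flat} is a weak form of what is deduced from Queff\'elec's theorem in \cite[Section 3]{BeSo}. Our contribution is its direct proof, together with the seminorm argument of Section~\ref{zero}.
\end{remark}

Section~\ref{outline} introduces spectral densities and reduces the theorem to two propositions, which are proved in Sections~\ref{renorm} and~\ref{zero}. In Section~\ref{examples} we note that zero may be replaced by any periodic point of the times-$q$ map, and we apply this to an example not covered by Theorem~\ref{th-main}.

\section{Outline of the proof of Theorem~\ref{th-main}}\label{outline}

From now on $\zeta$ is primitive of constant length $q$. Write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. For $f,g\in L^2(X,\mu)$, the spectral measure $\sig_{f,g}$ on $\T$ is given by
$$
\int_\T e(n\om)\,d\sig_{f,g}(\om)=\langle f\circ T^n,g\rangle,\qquad n\in\Z.
$$
Let $h_{f,g}\in L^1(\T)$ be the density of its absolutely continuous part, and put $h_f=h_{f,f}$. The maximal spectral type is singular exactly when $h_f=0$ for all $f$. All relations between densities are meant Lebesgue almost everywhere.

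The map $(f,g)\mapsto h_{f,g}$ is sesquilinear, and
$$
h_f\ge0,\qquad h_{f\circ T}=h_f,\qquad \int_\T h_f\le\|f\|_2^2 .
$$
Using $h_{f+tg}\ge0$ for a countable dense set of $t\in\C$, we get the usual inequalities
\begin{equation}\label{CS}
|h_{f,g}|\le\sqrt{h_fh_g},\qquad \sqrt{h_{f+g}}\le\sqrt{h_f}+\sqrt{h_g}.
\end{equation}
These properties show that $\{f:\ h_f=0\}$ is a closed shift-invariant subspace of $L^2(X,\mu)$.

As in \cite{BeSo}, a function of the coordinate $x_0$ alone is called {\em cylindrical}. We identify such functions with vectors in $\C^\A$. For instance, $\One_B$, for $B\subset\A$, is the indicator of $\{x:\ x_0\in B\}$.

\begin{prop}\label{prop-flat}
If the maximal spectral type is not singular, then there are cylindrical functions $g_1,\ldots,g_s$ such that $h_{g_1}+\cdots+h_{g_s}=1$.
\end{prop}

\begin{prop}\label{prop-zero}
Suppose that $\Sf$ has no eigenvalue of modulus $\sqrt q$. If $f$ is cylindrical and $h_f\in L^\infty(\T)$, then $\esslimsup_{\om\to0}h_f(\om)=0$.
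\end{prop}

Theorem~\ref{th-main} follows at once. If it failed, the densities $h_{g_i}$ of Proposition~\ref{prop-flat} would be bounded by $1$. By Proposition~\ref{prop-zero} each would tend to $0$ as $\om\to0$ outside a null set, whereas their sum is $1$.

\section{Renormalization and its consequences}\label{renorm}

The substitution defines a continuous map $\zeta:X\to X$ by $(\zeta x)_{qn+j}=\zeta(x_n)_j$, for $n\in\Z$ and $0\le j<q$. It satisfies $\zeta\circ T=T^q\circ\zeta$. For $f\in C(X)$ put
$$
f_j=f\circ T^j\circ\zeta,\qquad 0\le j<q.
$$

\begin{lemma}\label{lem-ren}
For every $f\in C(X)$,
\begin{align}
q\,h_f(\om)&=\sum_{j,k=0}^{q-1}e\bigl((k-j)\om\bigr)\,h_{f_j,f_k}(q\om),\label{ren1}\\
\sum_{r=0}^{q-1}h_f\Bigl(\frac{\om+r}{q}\Bigr)&=\sum_{j=0}^{q-1}h_{f_j}(\om).\label{ren2}
\end{align}
\end{lemma}

\begin{proof}
The image of $\mu$ under $\zeta$ is $T^q$-invariant. Hence the average of the images of $\mu$ under $T^k\circ\zeta$, $0\le k<q$, is $T$-invariant, and by unique ergodicity it equals $\mu$. Thus, for $n\in\Z$,
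\begin{equation}\label{corr}
q\,\langle f\circ T^n,f\rangle=\sum_{k=0}^{q-1}\langle f\circ T^{n+k}\circ\zeta,\,f_k\rangle .
\end{equation}
For a complex measure $\nu$ on $\T\cong[0,1)$, let $\wt\nu$ be the average of its images under the maps $\om\mapsto(\om+r)/q$, $0\le r<q$. Then $\int e(n\om)\,d\wt\nu$ equals $\int e(n\om/q)\,d\nu$ if $q$ divides $n$, and is zero otherwise. If $\nu$ is singular, so is $\wt\nu$. If $\nu$ has density $h(\om)$, then $\wt\nu$ has density $h(q\om)$.

Given $n$ and $k$, write $n+k=ql+j$ with $0\le j<q$. The $k$-th term of \eqref{corr} is
$$
\langle f_j\circ T^l,f_k\rangle=\int_\T e\bigl((n+k-j)\om\bigr)\,d\wt\sig_{f_j,f_k}(\om),
$$
and the last integral vanishes for all other $j\in\{0,\ldots,q-1\}$. Comparing Fourier coefficients gives
$$
q\,d\sig_{f,f}(\om)=\sum_{j,k=0}^{q-1}e\bigl((k-j)\om\bigr)\,d\wt\sig_{f_j,f_k}(\om),
$$
and taking absolutely continuous parts gives \eqref{ren1}. To obtain \eqref{ren2}, sum \eqref{ren1} over the $q$ points $(\om+r)/q$; the terms with $j\ne k$ cancel.
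\end{proof}

Only the continuity of $\zeta$ and the relation $\zeta\circ T=T^q\circ\zeta$ were used, so the lemma also holds with $\zeta^n$ and $q^n$ in place of $\zeta$ and $q$.

\begin{proof}[Proof of Proposition~\ref{prop-flat}]
The indicators of the sets $\{x:\ x_0\ldots x_{\ell-1}=w\}$, where $w$ is a word and $\ell$ is its length, span together with their shifts a dense subspace of $L^2(X,\mu)$. So one of them, say $f$, has $c:=\int_\T h_f>0$. Apply \eqref{ren2} to $\zeta^n$, with $Q=q^n\ge\ell$:
\begin{equation}\label{average}
\frac1Q\sum_{r=0}^{Q-1}h_f\Bigl(\frac{\om+r}{Q}\Bigr)=\frac1Q\sum_{j=0}^{Q-1}h_{f\circ T^j\circ\zeta^n}(\om).
\end{equation}
As $n\to\infty$, the left side tends in $L^1$ to the constant $c$. Indeed, this averaging operator is a contraction of $L^1(\T)$, and on continuous functions it produces Riemann sums, which converge uniformly to the integral.

Now consider the right side. For $j\le Q-\ell$ we have $f\circ T^j\circ\zeta^n=\One_B$, where $B$ is the set of letters $b$ such that $w$ occurs in $\zeta^n(b)$ at position $j$. The other $\ell-1$ values of $j$ contribute at most $(\ell-1)/Q$ in $L^1$ norm. Collecting equal terms, we find numbers $p_n(B)\in[0,1]$ such that
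$$
\sum_{B\subset\A}p_n(B)\,h_{\One_B}\longrightarrow c\quad\mbox{in } L^1(\T).
$$
There are finitely many sets $B$, so along a subsequence each $p_n(B)$ has a limit $p(B)\ge0$. Then $\sum_B p(B)\,h_{\One_B}=c$, and the functions $\sqrt{p(B)/c}\;\One_B$ are as required.
\end{proof}

\section{Spectral densities at zero}\label{zero}

\begin{proof}[Proof of Proposition~\ref{prop-zero}]
Let $W$ be the set of cylindrical functions $f$ with $h_f\in L^\infty(\T)$, and define
$$
N(f)=\esslimsup_{\om\to0}\sqrt{h_f(\om)},\qquad f\in W.
$$
By \eqref{CS}, $W$ is a vector space and $N$ is a seminorm on it. We must show that $N=0$.

Let $f\in W$. The functions $f_j$ are cylindrical, with $f_j(b)=f(\zeta(b)_j)$, so
$$
f_0+\cdots+f_{q-1}=\Sf^tf .
$$
Since densities are non-negative, \eqref{ren2} gives $h_{f_j}\le K:=q\|h_f\|_\infty$. Hence $f_j\in W$ and $\Sf^tf\in W$, and $|h_{f_j,f_k}|\le K$ by \eqref{CS}. Comparing $h_{\Sf^tf}=\sum_{j,k}h_{f_j,f_k}$ with \eqref{ren1}, we get
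\begin{equation}\label{freeze}
\bigl|h_{\Sf^tf}(q\om)-q\,h_f(\om)\bigr|\le K\sum_{j,k=0}^{q-1}\bigl|1-e\bigl((k-j)\om\bigr)\bigr| .
\end{equation}
The right side tends to $0$ as $\om\to0$. Therefore
$$
N(\Sf^tf)=\sqrt q\,N(f)\qquad\mbox{for all } f\in W.
$$
By the triangle inequality, $N\bigl((\Sf^t-\theta I)f\bigr)\ge\bigl|\sqrt q-|\theta|\bigr|\,N(f)$ for all $f\in W$ and $\theta\in\C$. Apply this in turn to the eigenvalues $\theta_1,\ldots,\theta_m$ of $\Sf$, listed with multiplicity. The Cayley--Hamilton theorem yields
$$
0=N\Bigl(\prod_{i=1}^m(\Sf^t-\theta_iI)f\Bigr)\ge N(f)\prod_{i=1}^m\bigl|\sqrt q-|\theta_i|\bigr| .
$$
The last product is positive by hypothesis, so $N(f)=0$.
\end{proof}

The proof of Theorem~\ref{th-main} is now complete.

\section{Examples and concluding remarks}\label{examples}

Zero entered the argument only as a fixed point of the times-$q$ map, and other periodic points serve equally well. For $\xi\in\T$ define an operator on $\C^\A$ by
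$$
\Mf(\xi)f=\sum_{j=0}^{q-1}e(-j\xi)f_j,
$$
so that $\Mf(0)=\Sf^t$. Up to conventions, this is the Fourier matrix of \cite{BGM} and the generator of the spectral cocycle of \cite{BuSo20}.

\begin{theorem}\label{th-periodic}
Let $\zeta$ be primitive of constant length $q$, and suppose that the maximal spectral type is not singular. Then, whenever $p\ge1$ and $q^p\xi=\xi$ in $\T$, the matrix
$$
\Pi=\Mf(q^{p-1}\xi)\cdots\Mf(q\xi)\,\Mf(\xi)
$$
has an eigenvalue of modulus $q^{p/2}$.
\end{theorem}

\begin{proof}
For $\eta\in\T$ consider the seminorm $N_\eta(f)=\esslimsup_{\om\to\eta}\sqrt{h_f(\om)}$ on $W$. We saw that $f\in W$ implies $f_j\in W$, so $\Mf(\eta)$ preserves $W$. As in \eqref{freeze},
$$
\bigl|h_{\Mf(\eta)f}(q\om)-q\,h_f(\om)\bigr|\le K\sum_{j,k=0}^{q-1}\bigl|e\bigl((k-j)\eta\bigr)-e\bigl((k-j)\om\bigr)\bigr|,
$$
whence $N_{q\eta}(\Mf(\eta)f)=\sqrt q\,N_\eta(f)$. Going once around the orbit of $\xi$ gives $N_\xi(\Pi f)=q^{p/2}N_\xi(f)$. If $\Pi$ had no eigenvalue of modulus $q^{p/2}$, the Cayley--Hamilton argument of Section~\ref{zero} would give $N_\xi=0$, contradicting Proposition~\ref{prop-flat}.
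\end{proof}

\begin{example}
Chan and Grimm \cite{ChGr} used Bartlett's algorithm to prove singularity for the primitive substitution
$$
0\to01,\qquad 1\to20,\qquad 2\to13,\qquad 3\to32 .
$$
Its matrix has eigenvalues $2,\,0,\,\pm\sqrt2$, so Theorem~\ref{th-main} does not apply. We recover their result from the orbit $\{1/3,2/3\}$.

The space $\C^\A$ is the direct sum of the subspaces $\{f:\ f(3-a)=\eps f(a)\mbox{ for all }a\}$, $\eps=\pm1$, which are invariant under every $\Mf(\xi)$. In the coordinates $(f(0),f(1))$ on these subspaces, with $z=e(-1/3)$,
$$
\Mf(2/3)\,\Mf(1/3)=
\begin{pmatrix}1&\bar z\\ \bar z&\eps\end{pmatrix}
\begin{pmatrix}1&z\\ z&\eps\end{pmatrix}
=\begin{pmatrix}2&z+\eps\bar z\\ \bar z+\eps z&2\end{pmatrix}.
$$
The eigenvalues are $1$ and $3$ for $\eps=1$, and $2\pm\sqrt3$ for $\eps=-1$. None has modulus $2$, so the spectrum is singular by Theorem~\ref{th-periodic}.
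\end{example}

\subsection{Open question}
We do not know whether Theorem~\ref{th-periodic} has a converse. If $\Pi$ has an eigenvalue of modulus $q^{p/2}$ for every $p\ge 1$ and every $\xi$ with $q^p\xi=\xi$, must the spectrum have a Lebesgue component?

\begin{thebibliography}{99}

\bibitem{BFGR} M. Baake, N. P. Frank, U. Grimm and E. A. Robinson, Jr., Geometric properties of a binary non-Pisot inflation and absence of absolutely continuous diffraction, {\em Studia Math.} {\bf 247} (2019), 109--154.

\bibitem{BGM} M. Baake, F. G\"ahler and N. Ma\~nibo, Renormalisation of pair correlation measures for primitive inflation rules and absence of absolutely continuous diffraction, {\em Comm. Math. Phys.} {\bf 370} (2019), 591--635; arXiv:1805.09650.

\bibitem{BG} M. Baake and U. Grimm, Scaling of diffraction intensities near the origin: some rigorous results, arXiv:1905.04177.

\bibitem{Bartlett} A. Bartlett, Spectral theory of $\Z^d$ substitutions, {\em Ergodic Theory Dynam. Systems} {\bf 38} (2018), 1289--1341.

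\bibitem{BeSo} A. Berlinkov and B. Solomyak, Singular substitutions of constant length, {\em Ergodic Theory Dynam. Systems} {\bf 39} (2019), 2384--2402; arXiv:1705.00899.

\bibitem{BuSo13} A. I. Bufetov and B. Solomyak, Limit theorems for self-similar tilings, {\em Comm. Math. Phys.} {\bf 319} (2013), 761--789.

\bibitem{BuSo14} A. I. Bufetov and B. Solomyak, On the modulus of continuity for spectral measures in substitution dynamics, {\em Adv. Math.} {\bf 260} (2014), 84--129.

\bibitem{BuSo20} A. I. Bufetov and B. Solomyak, A spectral cocycle for substitution systems and translation flows, {\em J. Anal. Math.} {\bf 141} (2020), 165--205.

\bibitem{BuSo-survey} A. I. Bufetov and B. Solomyak, Self-similarity and spectral theory: on the spectrum of substitutions, arXiv:2111.01109.

\bibitem{ChGr} L. Chan and U. Grimm, Spectrum of a Rudin--Shapiro-like sequence, {\em Adv. in Appl. Math.} {\bf 87} (2017), 16--23.

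\bibitem{Dek} F. M. Dekking, The spectrum of dynamical systems arising from substitutions of constant length, {\em Z. Wahrsch. Verw. Gebiete} {\bf 41} (1978), 221--239.

\bibitem{Michel} P. Michel, Stricte ergodicit\'e d'ensembles minimaux de substitution, {\em C. R. Acad. Sci. Paris S\'er. A} {\bf 278} (1974), 811--813.

\bibitem{Queff} M. Queff\'elec, {\em Substitution Dynamical Systems -- Spectral Analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
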